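\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\KL}{\mathcal{K}}

\begin{document}

\title{Exact law for the fluctuation theorem anomaly in a point-vortex fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuation theorems fix how often a driven system is seen to consume entropy. Simulations of a vortex dragged through a point-vortex fluid have found a violation over short time intervals, which was attributed to the long-range interactions. Here we determine this anomaly analytically. It is set by the equilibrium probability $a$ that the flow at the dragged vortex, measured along the path of the trap, is slower than the trap. We prove that $a$ stays positive in the thermodynamic limit at every finite positive temperature above pair collapse, whereas it vanishes at infinite and negative temperatures. For $N$ vortices at small inverse temperature $\beta$ we obtain the sharp law $a\simeq 2v/(\pi\sqrt{\ln\Lambda})$, where $v$ is the dimensionless trap speed and $\Lambda=\min(N,1/|\beta|)$. The long-range interactions therefore suppress the anomaly, and screening preserves it. At infinite temperature we also show that noise weakens the anomaly of a stiff trap but never removes it.
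\end{abstract}

\maketitle

\section{Introduction}

A small driven system can consume entropy for a limited time. The fluctuation theorem (FT) gives the odds of such an event, and shows how the second law emerges as the system and the observation time grow~\cite{ECM,ES}. Its standard experimental test is a colloidal particle dragged by an optical trap~\cite{Wang}. That problem is exactly solvable. The work obeys the FT at all times if it is measured from equilibrium, but only at long times if it is measured in the steady state~\cite{MJ,vZC}.

Point-vortices offer a more demanding setting, because they interact logarithmically and can have negative absolute temperature~\cite{Onsager,Gauthier,Johnstone}. Sharma, Simula and Groszek~\cite{SSG} simulated the dragging of one vortex through such a fluid. After fitting a bath temperature, they found agreement with the FT except over short intervals, where entropy-producing trajectories were in excess. They attributed this anomaly to the long-range interactions. They also suggested that it may disappear for many vortices, and reported that strong noise removes it.

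A theory of the anomaly turns out to require the distribution of the velocity of a tagged vortex. For uncorrelated vortices this has a Gaussian core whose variance grows as $\ln N$ at fixed density~\cite{Jimenez,Min,CS}. At positive temperature, Debye--H\"uckel theory~\cite{ET} suggests that screening cuts off the logarithm. Gaussian limits have been proved for smooth observables of vortex ensembles with $\beta$ of order $1/N$~\cite{GR,Grotto}, and for the one-component plasma on the Debye scale~\cite{BL}. Those results do not cover a singular observable seen from a tagged vortex, and we need its distribution on a scale much finer than its width.

Here we reduce the anomaly exactly to an equilibrium probability, and then determine that probability in the thermodynamic limit of the interacting fluid. We find that the anomaly survives at positive temperature and disappears otherwise. At weak coupling we obtain its size, including the prefactor, with no fitted parameter. The result reverses the role that Ref.~\cite{SSG} assigned to the long-range interactions.

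Section~\ref{sec:methods} introduces the model and our analytical tools. Section~\ref{sec:FT} derives the equilibrium formula for the anomaly. In Sec.~\ref{sec:results} we prove the main theorem and discuss system size, interaction range and noise. We conclude in Sec.~\ref{sec:conc}. The equilibrium estimates are proved in the appendices.

\section{Methods}\label{sec:methods}

\subsection{Point-vortex system}

We consider $N$ vortices with signs $s_i=\pm1$, half of each, in a doubly periodic square of side $L$. We choose units in which $N=L^2$ and a vortex induces speed $1/r$. The unit of energy is $\rho\Gamma^2/2\pi$, where $\rho$ is the fluid density and $\Gamma$ the circulation. The Hamiltonian and the induced velocities are
\begin{align}
H&=\sum_{i<j}s_is_j\,g(\br_i-\br_j),\\
\bu_i&=\sum_{j\ne i}s_j\nabla^\perp g(\br_i-\br_j),
\end{align}
where $\nabla^\perp=(\partial_y,-\partial_x)$ and
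\begin{equation}\label{eq:g}
g(\br)=\frac{2\pi}{L^2}\sum_{\bq\ne0}\frac{e^{i\bq\cdot\br}}{q^2}=\ln\frac Lr+h(\br/L).
\end{equation}
Here $r$ is the periodic distance, and $h$ is smooth and even in the cell centred at the origin.

Let $P_0$ be the uniform distribution of positions. The initial state is drawn from $P_\beta=Z(\beta)^{-1}e^{-\beta H}P_0$, which is normalisable for $-8/N<\beta<2$. The lower limit is the temperature $\beta_{\rm EBC}$ of Ref.~\cite{SSG}, and the upper limit, $\beta_{\rm BKT}/2$, marks the collapse of opposite-sign pairs. The distribution $P_\beta$ is invariant under translations, inversion, and exchange of the two species.

The test vortex has $i=1$ and $s_1=1$. It starts at the centre of a harmonic trap of stiffness $k$, which moves with velocity $\mathbf v=v\hat{\mathbf e}_x$, $v>0$. As in Ref.~\cite{SSG},
\begin{align}
\diff\br_1&=(\bu_1+\mathbf f)\,\diff t+\sqrt{2D_1}\,\diff\mathbf B_1,\nonumber\\
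\diff\br_j&=\bu_j\,\diff t+\sqrt{2D}\,\diff\mathbf B_j\qquad(j\geq2),\label{eq:dyn}
\end{align}
where $\mathbf f=-k[\br_1-\br_1(0)-\mathbf vt]$ is unwrapped across the boundaries. The optional noise is modelled by independent Brownian motions $\mathbf B_i$. We write $\bu_1=(u,u_y)$.

\subsection{Analytical implementation}

The positive constants $C$ and $c$ below are independent of $N$, which is taken to be large. They may depend on $v$ and on the fixed limits of a temperature range. We set
\begin{equation}
\Lambda=\min(N,1/|\beta|).
\end{equation}
Up to constants, this is the number of vortices in the system or in a Debye area, whichever is smaller.

\emph{Counting neighbours.} Let $B_R$ be the disc of radius $R\le L/2$ about the test vortex, and let $m_R$ be the number of other vortices in it. Tile the domain with at most $4N/R^2$ squares of diameter at most $R$. A vortex with at most $t$ neighbours lies in a square holding at most $t+1$ vortices. All vortices are equivalent, so at any temperature
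\begin{equation}\label{eq:cover}
P_\beta(m_R\le t)\le 4(t+1)/R^2 .
\end{equation}

\emph{Resampling.} Draw a configuration $\omega$ from $P_\beta$. Form $\omega'$ by placing these $m_R$ vortices independently and uniformly in $B_R$, and let $\Delta H=H(\omega')-H(\omega)$. This move is symmetric with respect to $P_0$, so for any event $A$,
\begin{equation}\label{eq:swap}
P_\beta(A)=\langle 1_A(\omega')\,e^{-\beta\Delta H}\rangle .
\end{equation}
Applying $e^{-x}\ge1-\min(1,|x|)$ to $A$ and to its complement gives
\begin{equation}\label{eq:tv}
|P_\beta(A)-P(\omega'\in A)|\le\langle\min(1,|\beta\Delta H|)\rangle .
\end{equation}

By Eq.~\eqref{eq:g}, the $m$ resampled vortices contribute $U+O(mR/N)$ to $u$. Here $U=R^{-1}\sum_{j=1}^mX_j$, and the $X_j$ are independent copies of $X=y/r^2$ at a uniform point of the unit disc. The signs drop out because $X$ is symmetric.

Inversion in the unit circle shows that $X$ has a bounded density, and $\langle X^2 1_{|X|<t}\rangle=\ln t+O(1)$. Thus $X$ is attracted to the normal law, with norming $(\frac12m\ln m)^{1/2}$. Gnedenko's local limit theorem states that the densities of such normalised sums converge uniformly whenever one of them is bounded (Ref.~\cite{IL}, Theorem 4.3.1). Writing $\varphi_\lambda$ for the centred Gaussian density of variance $\lambda$, the density of $U$ therefore satisfies
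\begin{equation}\label{eq:llt}
\sup_x|p_U(x)-\varphi_\lambda(x)|=o(\lambda^{-1/2}),\quad\lambda=\frac{m\ln m}{2R^2},
\end{equation}
as $m\to\infty$, uniformly in $R$.

\emph{Global estimates.} Let $\KL$ be the relative entropy of $P_\beta$ with respect to $P_0$, and let $S(\bq)=N^{-1}\langle|\sum_js_je^{i\bq\cdot\br_j}|^2\rangle$. Define
\begin{equation}
b_*=\sup\{b\ge0:\ \limsup_{N\to\infty}Z(-b/N)<\infty\}\le8 .
\end{equation}
Grotto~\cite{Grotto} proved that $b_*>0$ for this neutral system.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix $b'<b_*$, $b<8$ and $\beta_1<2$.}

(a) \emph{For $-b'/N\le\beta\le\beta_1$,}
\[
\KL\le CN\Lambda^{-1}\ln(2+\Lambda),\quad S(\bq)\le C\min(1,\Lambda q^2).
\]

(b) \emph{For $-b/N\le\beta\le0$, the joint density of any three vortices, relative to $P_0$, is at most $C\prod_{i<j}(L/r_{ij})^{8/N}$.}

(c) \emph{For $-b/N\le\beta\le1/4$, we have $|\beta|\langle|\bu_1|\rangle\le C\Lambda^{-1/2}$.}

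\medskip
\emph{Local estimates.} Fix a smooth function $\chi$ that rises from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. For $1\le\ell\le L/8$, the velocity due to distant vortices is
\begin{equation}
\bw_\ell(\br)=\sum_js_j\,\chi(|\br-\br_j|/\ell)\,\nabla^\perp g(\br-\br_j).
\end{equation}
Let $\Pi$ be the Poisson process with density $1/2$ for each sign.

\medskip\noindent\textbf{Lemma 2.} \emph{The following hold in the range of Lemma~1(a).}

(a) \emph{For fixed $R$, the probability that $B_R$ contains more than $M$ vortices, or two vortices closer than $1/M$, tends to zero as $M\to\infty$, uniformly in $N$.}

(b) \emph{Fix $0<\eta<1/4$. For large $\Lambda$, the law of the other vortices within distance $2\Lambda^{1/2-\eta}$ of the test vortex differs from $\Pi$ by at most $\Lambda^{-\eta/3}$ in total variation.}

(c) \emph{For $M\ge1$ and $t>0$,}
\[
P_\beta\Big(\sup_{B_\ell}|\bw_\ell|>t\Big)\le P_\beta(m_2>M)+\frac{CM}{t^2}\ln\Big(2+\frac{\Lambda}{\ell^2}\Big).
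\]

\medskip
These quantities control the cost of resampling. Suppose that $m_{5R}\le M$ and that $|\bw_{2R}|\le t$ on $B_R$. Suppose also that all separations in $B_{5R}$ are at least $d\le1$, before and after the move. The vortices outside $B_{5R}$ then induce a speed of at most $t+CM/R$ on $B_R$, and each pair energy inside changes by at most $\ln(10R/d)+C$. Hence
\begin{equation}\label{eq:cost}
|\Delta H|\le C\,[RMt+M^2\ln(10R/d)] .
\end{equation}

\section{Fluctuation theorem}\label{sec:FT}

Reference~\cite{SSG} measures entropy production by the work done in a window of length $\tau$,
\begin{equation}
\sigma_\tau=\alpha v\int_t^{t+\tau}f_x\,\diff t',
\end{equation}
where $\alpha>0$ is fitted. It tests the integrated FT
\begin{equation}\label{eq:IFT}
\frac{P(\sigma_\tau<0)}{P(\sigma_\tau>0)}=\langle e^{-\sigma_\tau}\rangle_{\sigma_\tau>0}.
\end{equation}
As $\tau\to0$, the right-hand side tends to unity for every $\alpha$. We call the limit of $P(\sigma_\tau>0)-P(\sigma_\tau<0)$ the \emph{anomaly}. An anomaly $a$ leaves a gap $2a/(1+a)$ between the two sides of Eq.~\eqref{eq:IFT}.

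We consider two kinds of window. \emph{Transient} windows open at $t=0$, which is the setting of the Evans--Searles theorem. \emph{Sliding} windows open at a uniformly distributed time in $[0,T]$, as in the simulations. For these we take $\tau\to0$, followed by the stiff-trap limit $k\to\infty$ with $N$ and $\theta=kD_1$ fixed, and we denote the anomaly by $a_T$.

\medskip\noindent\textbf{Proposition.} (a) \emph{For transient windows with $D_1=0$, and for all $N$, $\beta$, $k$ and $D$, the anomaly is}
\begin{equation}\label{eq:a}
a=P_\beta(|u|<v)>0 .
\end{equation}

(b) \emph{For sliding windows at $\beta=0$, and for all $T$, $D$ and $\theta$,}
\begin{equation}\label{eq:aT0}
a_T=P_0(|u+\sqrt\theta\,\xi|<v),
\end{equation}
\emph{where $\xi$ is an independent standard normal variable.}

(c) \emph{For sliding windows without noise, at any $\beta$,}
\begin{equation}\label{eq:aT}
|a_T-a|\le\tfrac12|\beta|vT\langle|u_y|\rangle .
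\end{equation}

\noindent\emph{Proof.} Integrating Eq.~\eqref{eq:dyn} gives
\begin{equation}\label{eq:f}
\mathbf f(t)=k\int_0^te^{-k(t-t')}[\mathbf v-\bu_1(t')]\,\diff t'+\boldsymbol\zeta(t),
\end{equation}
where $\boldsymbol\zeta$ is an Ornstein--Uhlenbeck process with variance $\theta(1-e^{-2kt})$ per component. In case (a), $\boldsymbol\zeta=0$ and
\[
\sigma_\tau=\tfrac12\alpha vk\tau^2\,[v-u(0)+o(1)].
\]
The law of $u$ has no atoms, since $u$ is a nonconstant analytic function, and it is symmetric by inversion. Thus the anomaly is $P_\beta(u<v)-P_\beta(u>v)=P_\beta(|u|<v)$. It is positive because $u=0$ when all vortices lie on a horizontal line.

For sliding windows we introduce the \emph{pinned} dynamics, in which the first of Eqs.~\eqref{eq:dyn} is replaced by $\dot\br_1=\mathbf v$. Its drift is divergence free, and it almost surely avoids collisions by the argument of Ref.~\cite{DP}. Indeed, $\sum_{i<j}g(\br_i-\br_j)$ is bounded below and diverges at a collision. Since $\nabla g\cdot\nabla^\perp g=0$, its drift is bounded by a sum of constants, terms $1/r_{ij}$, and terms $1/(r_{ij}r_{il})$ with $l\neq j$. All of these are integrable under $P_0$, so the sum reaches a level $M$ before time $T$ with probability $O(1/M)$. It follows that $P_0$ is invariant.

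While the vortices stay apart, $\bu_1$ is bounded, and Eq.~\eqref{eq:f} shows that the lag $|\mathbf f|/k$ tends to zero uniformly on $[0,T]$, in probability. By Gronwall's inequality the trajectory converges to the pinned one, which is independent of $\mathbf B_1$. Equation~\eqref{eq:f} then shows that $f_x(t)$ converges in law to $v-u(t)+\sqrt\theta\xi$ for $t>0$. Collisions and the event $f_x(t)=0$ have vanishing probability in this limit. Therefore
\begin{equation}
a_T=\frac1T\int_0^T\langle\mathrm{sgn}[v-u(t)+\sqrt\theta\xi]\rangle\,\diff t ,
\end{equation}
with $u(t)$ given by the pinned dynamics. The invariance of $P_0$ proves (b).

Without noise, the pinned flow $\phi_t$ preserves $P_0$ and has $\dot H=-vu_y$. The $L^1$ distance between $P_\beta$ and its image under $\phi_t$ is then
\[
Z^{-1}\langle|e^{-\beta H\circ\phi_t}-e^{-\beta H}|\rangle_0\le t|\beta|v\langle|u_y|\rangle ,
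\]
where $\langle\cdot\rangle_0$ is the average under $P_0$. Averaging over $t$ proves (c). \hfill$\square$

\medskip
The anomaly does not contradict the Evans--Searles theorem itself. The reflection $\mathcal M:x\to-x$ preserves $H$ and reverses the noiseless pinned flow. Hence $\mathcal M\phi_\tau$ is a volume-preserving involution. It changes the sign of
\begin{equation}
\Omega_\tau=\beta[H(\tau)-H(0)]=-\beta v\int_0^\tau u_y\,\diff t
\end{equation}
and multiplies the Gibbs weight by $e^{-\Omega_\tau}$. This is the standard argument~\cite{ES}, and it gives $P(-\Omega_\tau)=e^{-\Omega_\tau}P(\Omega_\tau)$ for every $\tau$ and either sign of $\beta$. The stiff-trap limit of $\sigma_\tau$ is $\alpha v\int_0^\tau(v-u)\,\diff t$. It is \emph{even} under the same involution, so time reversal places no FT constraint on it.

\section{Results}\label{sec:results}

\subsection{Effect of the vortex temperature}

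Our main result determines Eq.~\eqref{eq:a} in the thermodynamic limit, where the density and the trap speed are fixed.

\medskip\noindent\textbf{Theorem.} \emph{Fix $v>0$.}

(i) \emph{For every fixed $0<\beta<2$, we have $\liminf_{N\to\infty}a>0$.}

(ii) \emph{For every fixed $b<8$, we have $a\le C/\sqrt{\ln N}$ uniformly in $-b/N\le\beta\le0$.}

(iii) \emph{Fix $b'<b_*$. If $N\to\infty$ and $\beta\to0$ in any manner with $\beta\ge-b'/N$, then}
\begin{equation}\label{eq:law}
a=\frac{2v}{\pi\sqrt{\ln\Lambda}}\,[1+o(1)] .
\end{equation}

\noindent\emph{Proof of (i).} We use one neighbour to cancel the velocity induced by all the others. Take $R=4$, so that $P_\beta(m_R=0)\le1/4$ by Eq.~\eqref{eq:cover}. By Lemma~2(a) and (c), there are $M$ and $t$, independent of $N$, for which the following event has probability at least $1/2$:
\[
m_R\ge1,\qquad m_{5R}\le M,\qquad\sup_{B_R}|\bw_{2R}|\le t,
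\]
and all separations in $B_{5R}$ are at least $1/M$.

Resample $B_R$ on this event. With probability at least $c$, all but the last of the resampled vortices land in the annulus $1<r<2$, at mutual distances of at least $c$. Together with the vortices outside $B_R$, they contribute some $u'$ to $u$, with $|u'|\le C$.

The last vortex contributes $\mathbf V+O(1/N)$ to $\bu_1$, where $\mathbf V=\pm(-y,x)/r^2$ and $(x,y)$ is its relative position. We require $3\le V_y\le4$ and $|u'+V_x|<v/2$. The area element is $\diff^2V/V^4$, so these conditions select a region of area at least $c$, in which $c\le r\le1/3$.

Thus, with total probability at least $c$, the new configuration has $|u|<v$, and Eq.~\eqref{eq:cost} gives $|\Delta H|\le C$. Equation~\eqref{eq:swap} now yields $a\ge ce^{-\beta C}$. \hfill$\square$

\medskip\noindent\emph{Proof of (ii).} Resample with $R=N^{1/10}$. The interaction of a resampled vortex with a vortex at distance $r>2R$ from the test vortex changes by at most $CR/r$. By Lemma~1(b), these changes sum to at most $CR^3\sqrt N$ on average. The same lemma bounds the total for pairs inside $B_{2R}$ by $CR^4\ln N$. Hence $\langle|\beta\Delta H|\rangle\le CN^{-1/5}$, and by Eq.~\eqref{eq:tv} we may replace $\omega$ by $\omega'$ at this cost.

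Equation~\eqref{eq:cover} and the bound $\langle m_R\rangle\le CR^2$ show that $R\le m_R\le R^3$, except with probability $C/R$. In this range the correction $O(m_RR/N)$ to $U$ tends to zero. Conditioning on $m_R$ and on the vortices outside $B_R$, Eq.~\eqref{eq:llt} gives
\begin{equation}
a\le\frac{C}{\sqrt{\ln N}}\Big\langle\frac{R}{\sqrt{m_R}}\,1_{m_R\ge R}\Big\rangle+CN^{-1/10}.
\end{equation}
By Eq.~\eqref{eq:cover}, the variable being averaged exceeds $z$ with probability at most $8/z^2$. Its mean is therefore bounded. \hfill$\square$

\medskip\noindent\emph{Proof of (iii).} Fix $0<\eta<1/4$ and set
\[
\Sigma^2=\tfrac\pi2\ln\Lambda,\qquad R=\Lambda^{1/10},\qquad R_1=\Lambda^{1/2-\eta}.
\]
We treat the near, intermediate and distant vortices in turn.

First we resample $B_R$. Under $\Pi$, the conditions
\[
m_{5R}\le R^3,\qquad|m_R-\pi R^2|\le R^{3/2}
\]
hold except with probability $C/R$. So does the condition that all separations in $B_{5R}$ exceed $R^{-2}$ before and after the move, since the expected number of closer pairs is $O(R^{-2})$. By Lemma~2(b), the failure probability under $P_\beta$ is at most $C/R+\Lambda^{-\eta/3}$. Lemma~2(c) with $M=t=R$ shows that $|\bw_{2R}|\le R$ on $B_R$, again up to a probability that decays as a power of $\Lambda$.

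On these events, Eq.~\eqref{eq:cost} gives
\[
|\beta\Delta H|\le C\Lambda^{-1}R^6\ln R\le C\Lambda^{-2/5}\ln\Lambda .
\]
The error in Eq.~\eqref{eq:tv} is therefore $o(1/\Sigma)$. The correction $O(m_RR/N)$ tends to zero, and the variance in Eq.~\eqref{eq:llt} is $\lambda=[1+o(1)]\Sigma^2/5$. Integrating the density of $U$ over an interval of length $2v$, we obtain
\begin{equation}\label{eq:smooth}
\Sigma a=2v\,\langle\varphi_{1/5}(u_{\rm out}/\Sigma)\rangle+o(1),
\end{equation}
where $u_{\rm out}$ is the contribution of the vortices outside $B_R$.

Next write $u_{\rm out}=u_{\rm mid}+u_{\rm far}$, where $u_{\rm far}$ is the $x$-component of $\bw_{R_1}(\br_1)$. The term $u_{\rm mid}$ involves only vortices in $B_{2R_1}$. Under $\Pi$ it is a centred Poisson sum with terms bounded by $C/R$, and its variance is
\[
\pi\ln(R_1/R)+O(1)=(\tfrac45-2\eta)\Sigma^2+O(1).
\]
Hence $u_{\rm mid}/\Sigma$ converges to a Gaussian of variance $\frac45-2\eta$. By Lemma~2(b), the same is true under $P_\beta$.

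Finally, apply Lemma~2(c) with $\ell=R_1$, $M=\eta^{-1/4}$ and $t=\eta^{1/4}\Sigma$. Lemma~2(b) gives $P_\beta(m_2>M)\le4\pi/M+o(1)$, so
\[
P_\beta(|u_{\rm far}|>\eta^{1/4}\Sigma)\le C\eta^{1/4}+o(1),
\]
with $C$ independent of $\eta$. The function $\varphi_{1/5}$ is bounded and Lipschitz, so Eq.~\eqref{eq:smooth} becomes
\[
\Sigma a=2v\,\varphi_{1-2\eta}(0)+O(\eta^{1/4})+o(1).
\]
Letting $\eta\to0$ gives $\Sigma a\to2v/\sqrt{2\pi}$, which is Eq.~\eqref{eq:law}. \hfill$\square$

\medskip
The same law governs the sliding windows used in the simulations.

\medskip\noindent\textbf{Corollary.} \emph{Without noise, and for any fixed $T$, parts (ii) and (iii) hold for $a_T$. Part (i) holds for $a_T$ at every sufficiently small $\beta>0$.}

\medskip\noindent\emph{Proof.} Equation~\eqref{eq:aT} and Lemma~1(c) give $|a_T-a|\le CT\Lambda^{-1/2}$, which is negligible in (ii) and (iii). If (i) failed for a sequence of values $\beta\to0$, we could choose $N\to\infty$ along it so that $a_T\sqrt{\ln\Lambda}\to0$. This contradicts (iii). \hfill$\square$

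\subsection{Finite-size effects}

In physical units, at vortex density $n$, Eq.~\eqref{eq:law} reads
\begin{equation}\label{eq:phys}
a\simeq\frac{4v}{\Gamma\sqrt{n\ln\Lambda}} .
\end{equation}
At small positive $\beta$, the anomaly decreases with system size only until $N$ reaches about $1/\beta$. Beyond this size, screening holds it at a nonzero value.

The finite-size test of Ref.~\cite{SSG} was performed at $\beta=0$ with $L$ fixed, so it also increased the density. Equation~\eqref{eq:phys} covers that limit too. At $\beta=0$, $u$ is a sum of $N-1$ independent copies of $\partial_yg$. This function is analytic and nonconstant away from its pole, and the neighbourhood of the pole contributes a bounded density. Its characteristic function therefore decays as a power, and some convolution of its law has a bounded density. Gnedenko's theorem applies directly, and gives Eq.~\eqref{eq:law} uniformly for bounded $v$. At fixed $L$ we thus have
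\begin{equation}
a=a_T\simeq\frac{4vL}{\Gamma\sqrt{N\ln N}} .
\end{equation}
This decay agrees with the trend seen in the simulations, but it is due mainly to the growing density. For $N=100$ and $v=0.3$, the leading-order formula gives $a\approx0.09$, or a gap of about $0.16$ in Eq.~\eqref{eq:IFT}.

\subsection{Effect of long-range interactions}

The proof of the Proposition also applies when $g$ is smoothly cut off at a finite range, so we can compare interactions directly. With no interactions and no noise, $u=0$ and the anomaly takes its largest possible value, $a=1$. With a fixed range $\ell$ at $\beta=0$, we have $a\ge P_0(m_\ell=0)\to e^{-\pi\ell^2}$, so the anomaly survives the thermodynamic limit. With the full interaction it vanishes, by part (ii) of the Theorem. The long range of the interaction is therefore what removes the anomaly.

Equation~\eqref{eq:aT0} settles the effect of noise on a stiff trap at $\beta=0$. It is independent of $D$, which explains why noise on the surrounding vortices left the anomaly intact in Ref.~\cite{SSG}. For noise on the test vortex it gives
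\begin{equation}\label{eq:noise}
0<a_T<\mathrm{erf}\big(v/\sqrt{2\theta}\big),
\end{equation}
because a centred interval carries more Gaussian weight than any shifted one. The upper bound is the value for a single Brownian vortex, whose short-time violation is known from Ref.~\cite{vZC}. The interactions thus reduce the anomaly at every noise level, and no finite noise eliminates it. The strongest noise in Ref.~\cite{SSG} corresponds to $\theta\approx4\times10^3$. Equation~\eqref{eq:noise} then limits the gap to about $0.007$, which is consistent with its apparent disappearance.

Reference~\cite{SSG} also conjectured that the anomaly arises because the trap indirectly drags the other vortices. In the pinned dynamics at $\beta=0$, the distribution $P_0$ is invariant, so every other vortex has zero mean velocity at all times. The anomaly is nevertheless present, and so does not require such a drag.

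\section{Conclusions}\label{sec:conc}

We have shown that the short-time FT anomaly of a dragged vortex is an equilibrium probability, and we have determined its fate in the thermodynamic limit. It persists at positive temperature, where the interactions are screened, and it vanishes at infinite and negative temperatures. At weak coupling it obeys Eq.~\eqref{eq:law}, from the mean-field regime through to the Debye--H\"uckel regime.

Several questions remain. The Theorem concerns true point-vortices, and excludes the endpoint $\beta=-8/N$ and the range $\beta\ge2$, which Ref.~\cite{SSG} reached using a hard core. Sliding windows have been treated only for a stiff trap, and we have not studied $\sigma_\tau$ over long windows. At negative temperature the prefactor is established only for $N|\beta|<b_*$. Any better bound on $b_*$, for instance from the recent one-species estimates of Ref.~\cite{DRG}, extends that range without changing the proof.

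\appendix

\section{Positive temperatures}\label{app:pos}

Here we prove Lemma~1(a) for $\beta\ge0$. An overbar denotes a spatial average.

\emph{Upper bound on $Z$.} We use Onsager's smearing argument~\cite{Onsager39} with nearest-neighbour radii, as in Refs.~\cite{GP,LSZ}. Let $d_i=\min(1,\frac12\min_{j\ne i}r_{ij})$, and spread vortex $i$ over a circle of radius $d_i$. Since $\nabla^2g=2\pi/N$ away from the origin, each pair energy changes by $O(1/N)$. Each circle has self-interaction $\ln(L/d_i)+O(1)$, and the total smeared energy is nonnegative. Hence
\begin{equation}\label{eq:ons}
H\ge-\tfrac12\sum_i\ln(L/d_i)-CN .
\end{equation}

Define $d_i^<$ and $d_i^>$ in the same way, using only $j<i$ and $j>i$ respectively. Then $d_i\ge d_i^<d_i^>$. For $t<1$, the average of $(d_i^<)^{-2t}$ over $\br_i$ is at most
\[
1+\frac{N}{L^2}\int_{r<2}(r/2)^{-2t}\,\diff^2r\le C .
\]
The Cauchy--Schwarz inequality and successive integration give $\langle\prod_id_i^{-t}\rangle_0\le C^N$. Fix $\beta_2\in(\beta_1,2)$ and take $t=\beta_2/2$. Jensen's inequality then yields
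\begin{equation}\label{eq:Zup}
\ln Z\le\tfrac12\beta N\ln L+C\beta N\qquad(0\le\beta\le\beta_2).
\end{equation}

\emph{Lower bound on $Z$.} Let $\beta\ge1/N$. Divide the domain into $J^2$ cells of side $\ell=L/J$, with $J=\lceil L\sqrt\beta\rceil$. As a trial distribution, place the positive vortices uniformly, and place the negative ones uniformly subject to every cell being neutral.

The relative entropy of this distribution is the Shannon entropy of the cell occupations, which is at most $J^2\ln[e(1+\ell^2/2)]$. By neutrality, its mean energy is $-N/2$ times the average of $g$ between two points of one cell. That average is at least $\ln(L/\ell)-C$. The Gibbs variational principle gives
\begin{equation}\label{eq:Zlow}
\ln Z\ge\tfrac12\beta N\ln L-C\beta N\ln(2+1/\beta).
\end{equation}

\emph{Entropy.} Put $p=\beta_2/\beta_1$. Convexity of $\ln Z$ gives
\begin{equation}\label{eq:renyi}
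\KL\le\frac{\ln Z(p\beta)-p\ln Z(\beta)}{p-1}.
\end{equation}
The terms in $\ln L$ cancel, leaving the stated bound for $\beta\ge1/N$. It extends to $0\le\beta<1/N$ because $\KL$ increases with $\beta$.

\emph{Structure factor.} We use the sine-Gordon representation~\cite{Frohlich,FP}. Replace $g$ by $g_\epsilon=e^{\epsilon\nabla^2}g$. The resulting energy $H_\epsilon$ is the average of $H$ over Gaussian displacements of the vortices. By Jensen's inequality, $\langle e^{-p\beta H_\epsilon}\rangle_0\le Z(p\beta)$. Thus $e^{-\beta H_\epsilon}\to e^{-\beta H}$ in $L^p$ whenever $p\beta<2$, which allows us to remove the regularisation at fixed $N$.

Let $\psi$ be a centred Gaussian field with covariance $\beta g_\epsilon$, and let $\mathbb E$ be its expectation. Then $e^{-\beta H_\epsilon}$ is proportional to $\mathbb E\prod_je^{is_j\psi(\br_j)}$. With $A_\bq=\overline{e^{i\psi+i\bq\cdot\br}}$, integration over the vortices gives the nonnegative weight $|A_0|^N$.

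An external charge density $\nu$ only multiplies this weight by a phase, and so cannot increase the integral. Choose $\nu$ so that $-\beta g_\epsilon*\nu=f$, where $f$ is a real multiple of $\cos\bq\cdot\br$ or $\sin\bq\cdot\br$. As $\epsilon\to0$ we obtain
\[
\langle e^{\sum_js_jf(\br_j)}\rangle\le\exp\Big(\frac1{4\pi\beta}\int|\nabla f|^2\,\diff^2r\Big).
\]
Expanding to second order gives $S(\bq)\le q^2/2\pi\beta$.

Next let $F=\sum_\bq F_\bq e^{i\bq\cdot\br}$ be even, with $F_\bq\ge0$, and put $Y=\sum_\bq F_\bq|A_\bq|^2$. The averages of $F$ over an unlike and a like pair are
\begin{align*}
\langle F\rangle_{+-}&=\mathbb E[Y|A_0|^{N-2}]\,/\,\mathbb E|A_0|^N,\\
\langle F\rangle_{++}&=\mathbb E\Big[\sum_\bq F_\bq A_\bq A_{-\bq}A_0^{*2}|A_0|^{N-4}\Big]\Big/\,\mathbb E|A_0|^N .
\end{align*}
The Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{eq:pair}
|\langle F\rangle_{++}|\le\langle F\rangle_{+-}\le\Big\langle\prod_{\rm pairs}F\Big\rangle^{2/N}.
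\end{equation}
The product runs over a fixed division into $N/2$ unlike pairs, and its average equals $\mathbb EY^{N/2}/\mathbb E|A_0|^N$. For $F=\cos\bq\cdot\br$,
\[
S(\bq)=1+(N/2-1)\langle F\rangle_{++}-(N/2)\langle F\rangle_{+-}\le1 .
\]
The two bounds on $S$ complete the proof.

\section{Negative temperatures}

Since $\langle H\rangle_0=0$, the function $\ln Z$ is convex, nonnegative and increasing in $|\beta|$. For $-b'/N\le\beta\le0$, choose $p>1$ with $pb'<b_*$. The density of $P_\beta$ is then bounded in $L^p(P_0)$, so Eq.~\eqref{eq:renyi} gives $\KL\le C$. Under $P_0$, the sum $N^{-1/2}\sum_js_je^{i\bq\cdot\br_j}$ has bounded moments of every order, so H\"older's inequality gives $S\le C$. As $\Lambda\ge N/8$ and $q\ge2\pi/L$, this completes Lemma~1(a).

For Lemma~1(b) we follow the method of Refs.~\cite{CLMP,Kiessling}. Take $b<b_2<8$ and $\beta'=-b_2/N$. Since $g\ge-C$, unlike pairs contribute at most $e^{CN}$ to $e^{-\beta'H}$. For the $m=N/2$ vortices of one sign, convexity gives
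\[
e^{|\beta'|\sum_{i<j}g_{ij}}\le\frac1m\sum_i\prod_{j\ne i}e^{b_2g_{ij}/4},
\]
where $g_{ij}=g(\br_i-\br_j)$. Each factor is integrable because $b_2/4<2$. Hence $Z(\beta')\le C^N$.

Write $H=H_3+H'+V$, where $H_3$ is the energy of the three chosen vortices, $H'$ that of the rest, and $V$ the coupling. Let $Z'$ be the partition function of $H'$. Jensen's inequality gives $1\le Z'\le Z$. Take $p'=N/24$, with conjugate exponent $p=1+O(1/N)$. By H\"older's inequality, the joint density is at most
\[
e^{-\beta H_3}\,\frac{Z'(p\beta)}{Z'(\beta)}\,\langle e^{-p'\beta V}\rangle_0^{1/p'},
\]
where the average is over the remaining vortices.

Because $p'|\beta|\le1/3$, the last factor is at most $(\overline{e^{|g|}})^{24}\le C$. The point $p\beta$ lies a fraction $O(1/N)$ of the way from $\beta$ to $\beta'$. Convexity of $\ln Z'$ and $\ln Z'(\beta')\le CN$ therefore bound the middle factor by $C$. Equation~\eqref{eq:g} bounds the first factor by $C\prod_{i<j}(L/r_{ij})^{8/N}$, as required.

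\section{Local statistics}

Here we prove Lemma~2. The distribution $P_0$ is $\Pi$ conditioned on the two vortex numbers, an event of probability at least $c/N$. The relative entropy of $P_\beta$ with respect to $\Pi$ is therefore $\KL+O(\ln N)$. It is superadditive over disjoint squares, since these are independent under $\Pi$. By translation invariance and Lemma~1(a), its value on a square $Q$ of side $\ell\le L$ obeys
\begin{equation}\label{eq:KQ}
\KL_Q\le C\ell^2\Lambda^{-1}\ln(2+\Lambda).
\end{equation}

Let $Q_0$ be a unit square, holding $n_0$ vortices. For an event $A$ describing the surroundings of the test vortex, let $n_A\le n_0$ count the positive vortices in $Q_0$ whose surroundings satisfy $A$. By symmetry,
\begin{equation}\label{eq:palm}
P_\beta(A)=2\langle n_A\rangle .
\end{equation}
The same identity holds for $\Pi$, by the Mecke formula.

(a) Take a fixed square $Q$ containing every point within $R$ of $Q_0$. Let $E$ be the event that $Q$ holds more than $M$ vortices, or two closer than $1/M$. The entropy inequality gives
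\[
z\langle n_01_E\rangle\le\KL_Q+\ln\langle e^{zn_01_E}\rangle_\Pi\qquad(z>0).
\]
Let $M\to\infty$ and then $z\to\infty$, and use Eq.~\eqref{eq:palm}.

(b) Take $\ell=6\Lambda^{1/2-\eta}$. By Eq.~\eqref{eq:KQ} and Pinsker's inequality, $P_\beta$ and $\Pi$ differ on $Q$ by $\epsilon\le C\Lambda^{-\eta}\sqrt{\ln\Lambda}$ in total variation. The positive part of $\Pi-P_\beta$ on $Q$ has mass $\epsilon$ and is dominated by $\Pi$. Equation~\eqref{eq:palm} therefore gives
\[
\Pi(A)-P_\beta(A)\le2\sqrt{\epsilon\,\langle n_0^2\rangle_\Pi}\le\Lambda^{-\eta/3}.
\]
The complement of $A$ gives the opposite inequality.

(c) The Fourier transform of $\chi(r/\ell)\nabla^\perp g$ is at most $Cq^{-1}(1+\ell q)^{-3}$ in magnitude. For $\ell q\le1$, this follows because it differs from the transform of $\nabla^\perp g$ by $O(\ell)$. For $\ell q>1$, it follows from four integrations by parts. On a square $Q$ of side $3\ell$, the Sobolev inequality bounds $\sup_Q|\bw_\ell|^2$ by $C\sum_{j=0}^2\ell^{2j-2}\int_Q|\nabla^j\bw_\ell|^2$. Parseval's identity and Lemma~1(a) then give
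\begin{align}
\Big\langle\sup_Q|\bw_\ell|^2\Big\rangle&\le\frac C{L^2}\sum_{\bq\ne0}\frac{\min(q^{-2},\Lambda)}{(1+\ell q)^2}\nonumber\\
&\le C\ln(2+\Lambda/\ell^2).\label{eq:sob}
\end{align}
If a vortex in $Q_0$ has at most $M$ neighbours within distance $2$, then $n_0\le M+1$. Equation~\eqref{eq:palm} and Markov's inequality complete the proof.

\section{Mean speed}

It remains to prove Lemma~1(c). For $\beta\le0$, Lemma~1(b) gives $\langle|\bu_1|\rangle\le CN/L=C\sqrt N$, which suffices.

For $0<\beta\le1/4$, let $F$ be the periodised form of $e^{-r}/r$. Its Fourier coefficients are positive and $\overline F=2\pi/N$. Since $\prod F\in L^{3/2}$, Eq.~\eqref{eq:pair} remains valid as $\epsilon\to0$. Let $\tilde P$ be the distribution proportional to $P_0\prod F$, under which the pairs are independent and each vortex is uniformly distributed. Equation~\eqref{eq:Zlow}, or $Z\ge1$ when $\beta<1/N$, gives $Z\ge L^{\beta N/2}e^{-CN}$. With Eq.~\eqref{eq:ons} we find
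\[
\Big\langle\prod_{\rm pairs}F\Big\rangle\le(C/N)^{N/2}\Big\langle\prod_id_i^{-\beta/2}\Big\rangle_{\tilde P}.
\]

Bound $d_i$ below by the product of three truncated half-distances: to earlier pairs, to later pairs, and to the partner of $i$. Separate the three products by H\"older's inequality, and integrate one pair at a time. In the first two products, the Cauchy--Schwarz inequality reduces each step to the integral of Appendix~\ref{app:pos} with $2t=3\beta$. In the third, each step is finite because $3\beta<1$. The last average is therefore at most $C^N$.

Equation~\eqref{eq:pair} now gives $\langle\sum_{j\ne1}F(\br_1-\br_j)\rangle\le C$. In particular $\langle m_2\rangle\le C$, and hence $\langle n_0^2\rangle\le C$. Finally,
\[
|\bu_1|\le|\bw_1(\br_1)|+C\sum_{j\ne1}F(\br_1-\br_j).
\]
By Eqs.~\eqref{eq:palm} and \eqref{eq:sob}, the first term has mean at most $2\langle n_0\sup_{Q_0}|\bw_1|\rangle\le C\sqrt{\ln\Lambda}$. Since $\beta\le1/\Lambda$, the claim follows.

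\end{document}
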